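\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Crit}{Crit}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}
\title{An elementary proof of optimal model selection\\ in density estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lerasle's oracle inequality for resampling penalties, with the same assumption and the same leading constant. Talagrand's inequality and the exponential bounds for $U$-statistics are replaced by Markov's inequality for a stopped martingale. The slope heuristic follows from the same argument.
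\end{abstract}

\noindent{\bf Key words:} Density estimation, oracle inequalities, resampling penalties, slope heuristic, martingales.

\noindent{\bf 2020 Mathematics Subject Classification:} 62G07, 62G09, 60G42.

\section{Introduction}

A selection procedure is called optimal when the loss of the estimator that it chooses is, with high probability, at most $1+o(1)$ times the smallest loss in the collection. Two general ways to calibrate such procedures are the slope heuristic of Birg\'e \& Massart \cite{BM07} and Arlot \& Massart \cite{AM09}, and the resampling penalties of Efron \cite{Ef83} and Arlot \cite{Ar09}. Lerasle \cite{Le} justified both in least-squares density estimation, for densities that need not be bounded. The main theorem of his paper, \cite[Theorem 2.5]{Le}, says that every exchangeable resampling penalty is optimal.

The difficulty is to show that the squared norm of a sum of independent vectors stays close to its mean, from above and from below. In \cite{Le}, this norm is treated as the supremum $Z$ of an empirical process. The proof starts from two versions of Talagrand's inequality \cite{Ta96}, due to Bousquet \cite{Bo02} and to Klein \& Rio \cite{KR05}. It compares $(\E Z)^2$ with $\E(Z^2)$ by integrating a tail bound, deduces the concentration of $Z^2$, and then that of a degenerate $U$-statistic. For bounded densities, Arlot \& Lerasle \cite{AL16} and Lerasle, Magalh\~aes \& Reynaud-Bouret \cite{LMR16} later treated $V$-fold penalties and kernel estimators. They use the inequality for $U$-statistics of Gin\'e, Lata{\l}a \& Zinn \cite{GLZ00} and Houdr\'e \& Reynaud-Bouret \cite{HRB03}, which was itself derived from Talagrand's.

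None of these results is needed here. When the observations are added one at a time, the squared norm minus its mean is a martingale, and the size of its next increment is governed by the current norm. As long as the martingale remains in the interval where we want it to end, the norm is bounded and the increments are small. It is therefore enough to stop the martingale when it leaves this interval, and to use $e^u\leq 1+u+u^2$ for $|u|\leq1$. This gives both tails at once, with the exact centering.

The ingredients have a history. The exponential bound is a crude form of that of Freedman \cite{Fr75}. The martingale structure of degenerate $U$-statistics is used by Hall \cite{Ha84} and in \cite{HRB03}. Cutting off a martingale that controls its own variance is a device from the work of Dani, Hayes \& Kakade \cite{DHK08} on linear bandits; Harvey {\it et al.} \cite{HLPR19} handle a similar circularity for stochastic gradient descent. Martingale methods also give upper bounds on norms in Hilbert spaces, see Pinelis \cite{Pi94} and Janz \cite{Ja26}. The decomposition of the criterion, the weights in the union bound and the closed form of the penalty come from \cite{Le}, and are proved again below. Our contribution is to show that one stopping argument supplies all the concentration required.

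\subsection{Least-squares estimators}
Let $X,X_1,\dots,X_n$ be i.i.d.\ with law $P$ and density $s\in L^2(\mu)$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\mu)$, $P_n$ for the empirical measure, and $\nu_n=P_n-P$. A model is a closed subspace $S_m$ of $L^2(\mu)$ with a finite or countable orthonormal basis $(\psi_\lambda)_{\lambda\in m}$. Its unit ball is $B_m$, and $s_m$ is the orthogonal projection of $s$ onto it. With $Q(t)=\|t\|^2-2t$, the minimizer of $P_nQ$ on $S_m$ is $\hat s_m=\sum_{\lambda\in m}(P_n\psi_\lambda)\psi_\lambda$. We set
\[
p(m)=\|\hat s_m-s_m\|^2=\sum_{\lambda\in m}(\nu_n\psi_\lambda)^2=\nu_n(\hat s_m-s_m),
\]
\[
D_m=n\E(p(m)),\qquad R_m=n\E\|s-\hat s_m\|^2=n\|s-s_m\|^2+D_m .
\]

\subsection{Model selection}
Given a finite or countable collection $(S_m)_{m\in\M_n}$ and a penalty, which may be random, the selected estimator is
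\begin{equation}\label{plse}
\tilde s=\hat s_{\hat m},\qquad \hat m\in\arg\min_{m\in\M_n}\{P_nQ(\hat s_m)+\pen(m)\}.
\end{equation}
Expanding $\|s-\hat s_m\|^2$ gives
\begin{equation}\label{dec}
P_nQ(\hat s_m)+\|s\|^2=\|s-\hat s_m\|^2-2\nu_n(\hat s_m)=\|s-s_m\|^2-p(m)-2\nu_n(s_m).
\end{equation}
The ideal penalty is thus $2\nu_n(\hat s_m)=2p(m)+2\nu_n(s_m)$, whose mean is $2D_m/n$.

\subsubsection{The slope heuristic}
In this setting, the heuristic predicts a transition at $\pen(m)=D_m/n$. Smaller penalties select a model with very large $D_m$, larger ones yield an oracle inequality, and twice the critical penalty is optimal.

\subsubsection{Resampling penalties}
A resampling scheme is an exchangeable vector $(W_1,\dots,W_n)$, independent of the data. Let $\bar W_n=\sum_iW_i/n$ and $v_W^2=\Var(W_1-\bar W_n)\in(0,\infty)$, and let $\E^W$ denote expectation given the data. The unknown $D_m$ is estimated by
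\[
D_m^W=\frac n{v_W^2}\,\E^W\Big(\sup_{t\in B_m}(\nu_n^Wt)^2\Big),\qquad
\nu_n^Wt=\frac1n\sum_{i=1}^n(W_i-\bar W_n)\,t(X_i),
\]
and the resampling penalty is $2D_m^W/n$.

\medskip
\noindent Section \ref{S2} contains the statements. Section \ref{S3} gives two examples that explain their wording and play no role in the proofs. The proofs are in Section \ref{S4}, and the martingale lemma is in the Appendix.

\section{Main results}\label{S2}

\subsection{Concentration of the ideal penalty}
For $m,m'$ in $\M_n$, let
\[
v_{m,m'}^2=\sup_{t\in S_m+S_{m'},\,\|t\|\leq1}\Var(t(X)),\qquad
e_{m,m'}=\frac1n\sup_{t\in S_m+S_{m'},\,\|t\|\leq1}\|t\|_\infty^2,
\]
and let $T_m=P_n\big(\sum_{\lambda\in m}(\psi_\lambda-P\psi_\lambda)^2\big)$.

\begin{prop}\label{conc}
Let $m,m'$ satisfy $0<R_{m'}\leq R_m<\infty$. Let $x\geq1$ and $0<\eta\leq1$ be such that
\begin{equation}\label{hyp}
64\,v_{m,m'}^2\,x\leq\eta^2R_m,\qquad 256\,e_{m,m'}\,x^2\leq\eta^2R_m .
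\end{equation}
Then each of the following inequalities fails with probability at most $2e^{-x}$:
\begin{align}
|T_m-D_m|&\leq\eta R_m/4,\label{cT}\\
|np(m)-D_m|&\leq\eta R_m,\label{cp}\\
|2n\nu_n(s_m-s_{m'})|&\leq\eta R_m.\label{cd}
\end{align}
\end{prop}

\noindent{\bf Comments:} Inequalities \eqref{cT} and \eqref{cd} concern sums of independent real variables. The stopping argument matters only for \eqref{cp}.

\subsection{Main assumptions}
For every integer $k\geq0$, let $N_k$ be the number of models with $R_m\in[k,k+1)$. If $k$ and $k'$ are the integer parts of $R_m$ and $R_{m'}$, put
\[
l_{m,m'}=\ln\big((1+N_k)(1+k)\big)+\ln\big((1+N_{k'})(1+k')\big)+(\ln n)^\gamma .
\]
We denote by $m_o$ a minimizer of $R_m$ and, in {\bf[BR]}, by $m^*$ a maximizer of $D_m$. The assumptions are those of \cite[Section 2.2]{Le}.

\medskip
\noindent{\bf [V]} {\it For some $\gamma>1$ and some positive sequence $\epsilon_n\to0$, for all $n$ and all $m,m'$ in $\M_n$,}
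\[
\left(\left(\frac{v_{m,m'}^2}{R_m\vee R_{m'}}\right)^2\vee\frac{e_{m,m'}}{R_m\vee R_{m'}}\right)l_{m,m'}^2\leq\epsilon_n^4 .
\]

\noindent{\bf [BR]} {\it For some sequences $h_n^o\to0$ and $h_n^*\to0$, and for all $n$,}
\[
R_{m_o}\leq h_n^oD_{m^*},\qquad n\|s-s_{m^*}\|^2\leq h_n^*D_{m^*}.
\]
Throughout, we write $\pi_n=6e^{-\frac32(\ln n)^\gamma}$.

\medskip
\noindent{\bf Comments:}
\begin{itemize}
\item It is implicit in {\bf[V]} that $0<R_m<\infty$ and $N_k<\infty$. In particular, $m_o$ exists.
\item We state {\bf[V]} for all pairs of models, as it is used in \cite[Section 5.2]{Le}. The display that defines it in \cite{Le} runs over $k,k'\geq1$, so the two forms agree when all $R_m\geq1$, which is the intended situation. Models with $R_m<1$ cannot be left unconstrained, see Section \ref{ex1}.
\end{itemize}

\subsection{Results on the slope heuristic}

\begin{theo}[Minimal penalty]\label{min}
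Assume {\bf[V]} and {\bf[BR]}, and suppose that $0\leq\pen(m)\leq(1-\delta_n)D_m/n$ for all $m$, with $0<\delta_n<1$. Let
\[
c_n=\frac{\delta_n-28(\epsilon_n\vee h_n^*)}{1+16\epsilon_n}.
\]
With probability at least $1-\pi_n$,
\[
D_{\hat m}\geq c_nD_{m^*},\qquad
\|s-\tilde s\|^2\geq\frac{c_n}{5h_n^o}\inf_{m\in\M_n}\|s-\hat s_m\|^2 .
\]
\end{theo}

\begin{theo}\label{opt}
Assume {\bf[V]}, and let $\epsilon_n<1/10$ and $\delta^+\geq\delta_->-1+20\epsilon_n$. Suppose that, with probability at least $1-p'$,
\begin{equation}\label{pen}
\forall m\in\M_n,\qquad \delta_-R_m\leq n\pen(m)-2D_m\leq\delta^+R_m .
\end{equation}
Let $\kappa_n=(1+\delta^++20\epsilon_n)/(1+\delta_--20\epsilon_n)$. With probability at least $1-p'-\pi_n$,
\begin{equation}\label{oi}
D_{\hat m}\leq\kappa_nR_{m_o},\qquad
\|s-\tilde s\|^2\leq\frac{1+10\epsilon_n}{1-10\epsilon_n}\,\kappa_n\inf_{m\in\M_n}\|s-\hat s_m\|^2 .
\end{equation}
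If $-1+46\epsilon_n<\delta_-\leq3/10$, both constants in \eqref{oi} are at most
\[
C_n(\delta_-,\delta^+)=\frac{1+\delta^++26\epsilon_n}{1+\delta_--46\epsilon_n}.
\]
\end{theo}

\noindent{\bf Comments:}
\begin{itemize}
\item Theorem \ref{min} is \cite[Theorem 2.2]{Le}, with $\pi_n$ in place of $Ce^{-\frac12(\ln n)^\gamma}$.
\item Theorem 2.3 of \cite{Le} states \eqref{oi} with both constants equal to $C_n(\delta_-,\delta^+)$, for every $\delta_->-1+46\epsilon_n$. We recover its first inequality, since $\kappa_n\leq C_n(\delta_-,\delta^+)$. We recover the second with that exact constant only for $\delta_-\leq3/10$. Some restriction is necessary: that inequality is false for large $\delta_-$, see Section \ref{ex2}. The last step of its proof in \cite{Le} requires $\delta_-\leq26\epsilon_n$, which lies in our range for large $n$.
\item Every penalty $KD_m/n$ with $K>1$ is in this range for large $n$: take $\delta_-=(K-2)\wedge0$ and $\delta^+=(K-2)\vee0$.
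\end{itemize}

\subsection{Resampling penalties}
We come to the main theorem, \cite[Theorem 2.5]{Le}.

\begin{theo}\label{main}
Assume {\bf[V]}. For any resampling scheme, let $\tilde s$ be given by \eqref{plse} with $\pen(m)=2D_m^W/n$. There is a constant $C$ such that, for all $n$,
\begin{equation}\label{or}
\p\Big(\|s-\tilde s\|^2\leq(1+100\epsilon_n)\inf_{m\in\M_n}\|s-\hat s_m\|^2\Big)\geq1-Ce^{-\frac12(\ln n)^\gamma}.
\end{equation}
When $n\geq6$ and $\epsilon_n\leq1/200$, this probability is at least $1-\pi_n$.
\end{theo}

\noindent{\bf Comments:} As in \cite{Le}, $C$ depends on $\gamma$ and on the sequence $(\epsilon_n)$. The proof uses less than {\bf[V]}. Only the pairs $(m,m_o)$ occur, and the bound $e_{m,m_o}l_{m,m_o}^2\leq\epsilon_n^4R_m$ can be relaxed to $e_{m,m_o}l_{m,m_o}^2\leq\epsilon_n^2R_m/6$.

\section{Two examples}\label{S3}
In both examples, $X$ is uniform on $[0,1]$, $r_1,r_2,\dots$ are the Rademacher functions and $G_j=\sqrt nP_nr_j$. The $G_j$ are independent normalized sums of $n$ independent signs.

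\subsection{Models with small risk}\label{ex1}
Let $\mu$ be twice the Lebesgue measure, $S_1=\mathrm{span}(1)$ and $S_2=\mathrm{span}(1,r_1)$. Then $R_1=0$ and $R_2=1/2$, so a condition on the models with $R_m\geq1$ is empty. By \eqref{dec} and formula \eqref{DW} below, the resampling penalty selects $S_2$ when $G_1^2>2n/(n+1)$. This event has a positive limiting probability, and on it $\tilde s\neq s=\hat s_1$. Thus \eqref{or} fails.

\subsection{Very large penalties}\label{ex2}
Let $\mu$ be the Lebesgue measure, let $n$ be large, and put $\gamma=2$, $q=\lfloor(\ln n)^2/8\rfloor$ and $d=q^2$. Take
\[
S_1=\mathrm{span}(1,r_1,\dots,r_d),\qquad S_2=\mathrm{span}(1,r_{d+1},\dots,r_{2d}).
\]
Here $R_m=D_m=d$, $v_{m,m'}^2=1$, $e_{m,m'}\leq(2d+1)/n$ and $l_{m,m'}\leq9q$, so {\bf[V]} holds with $\epsilon_n=3/\sqrt q$. The constant penalty $502d/n$ satisfies \eqref{pen} with $\delta_-=\delta^+=500$ and $p'=0$. It selects the model with the larger loss $p(m)$, because $P_nQ(\hat s_m)=-1-p(m)$.

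The difference $np(1)-np(2)$ is the sum of the $d$ independent centered variables $G_j^2-G_{j+d}^2$, which have variance $4-4/n$ and bounded fourth moments. Split them into $q$ blocks of size $q$. By Lyapunov's central limit theorem, each block sum exceeds $\sqrt q$ with probability tending to $\p(\mathcal N(0,1)>1/2)>e^{-2}$. Hence
\[
\p\big(np(1)-np(2)>\epsilon_nd/3\big)\geq e^{-2q}\geq e^{-\frac14(\ln n)^2}.
\]
By Lemma \ref{event}, $np(2)\leq2d$ with probability at least $1-\pi_n$. With probability at least $e^{-\frac14(\ln n)^2}-\pi_n$, the ratio of the selected loss to the smallest one therefore exceeds $1+\epsilon_n/6$, which is larger than $C_n(500,500)$. This probability is not $O(e^{-\frac12(\ln n)^2})$.

\section{Proofs}\label{S4}

\subsection{Proof of Proposition \ref{conc}}
We apply Lemma \ref{stop} of the Appendix three times. The $\sigma$-field $\F_k$ is generated by $X_1,\dots,X_k$, and $\sigma(\xi_k)=(n\E(\xi_k^2\mid\F_{k-1}))^{1/2}$. Write $R=R_m$, $D=D_m$, $v=v_{m,m'}$, $b=\sqrt{e_{m,m'}}$ and $a=\eta R\leq R$. Then \eqref{hyp} reads
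\[
v\sqrt R\leq\frac a{8\sqrt x},\qquad b\sqrt R\leq\frac a{16x}.
\]
The vector $K_i=\sum_{\lambda\in m}\psi_\lambda(X_i)\psi_\lambda$ satisfies $\langle t,K_i\rangle=t(X_i)$ for $t\in S_m$. Hence $\|K_i\|\leq b\sqrt n$ almost surely, and $\E K_i=s_m$. The vectors $Y_i=(K_i-s_m)/\sqrt n$ are i.i.d.\ and centered, with
\[
\|Y_i\|\leq2b,\qquad n\E\|Y_i\|^2=D,\qquad n\E\langle t,Y_i\rangle^2\leq v^2\|t\|^2\quad(t\in S_m).
\]
With $Z_k=Y_1+\dots+Y_k$, we have
\begin{equation}\label{YZ}
T_m=\sum_{i=1}^n\|Y_i\|^2,\qquad np(m)=\|Z_n\|^2 .
\end{equation}

\noindent{\it Proof of \eqref{cT}.} The centered variables $\zeta_k=\|Y_k\|^2-D/n$ have sum $T_m-D$. Since $0\leq\|Y_k\|^2\leq4b^2$ and $x\geq1$,
\[
|\zeta_k|\leq4b^2\leq\frac a{64x},\qquad \sigma(\zeta_k)\leq2b\sqrt D\leq\frac a{8\sqrt x}.
\]
The lemma applies with $a/4$ in place of $a$.

\medskip
\noindent{\it Proof of \eqref{cp}.} The process $M_k=\|Z_k\|^2-kD/n$ is a martingale, with increments
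\[
\xi_k=2\langle Z_{k-1},Y_k\rangle+\zeta_k .
\]
On the event $\{|M_{k-1}|\leq a\}$, we have $\|Z_{k-1}\|^2\leq D+a\leq2R$. As $Y_k$ is independent of $\F_{k-1}$, on this event
\begin{align*}
|\xi_k|&\leq4b\sqrt{2R}+|\zeta_k|\leq\Big(\frac{\sqrt2}4+\frac1{64}\Big)\frac ax\leq\frac a{2x},\\
\sigma(\xi_k)&\leq2v\sqrt{2R}+\sigma(\zeta_k)\leq\Big(\frac{\sqrt2}4+\frac18\Big)\frac a{\sqrt x}\leq\frac a{2\sqrt x}.
\end{align*}
The lemma applies, and $M_n=np(m)-D$.

\medskip
\noindent{\it Proof of \eqref{cd}.} Let $u=s_m-s_{m'}$, so that $\|u\|\leq\|s-s_m\|+\|s-s_{m'}\|\leq2\sqrt{R/n}$. The centered variables $\xi_k=2(u(X_k)-Pu)$ have sum $2n\nu_n(u)$, and
\[
|\xi_k|\leq4\|u\|_\infty\leq8b\sqrt R\leq\frac a{2x},\qquad
\sigma(\xi_k)\leq2\sqrt n\,v\|u\|\leq4v\sqrt R\leq\frac a{2\sqrt x}.
\]
The lemma applies once more.\qed

\subsection{A technical lemma}
From now on, $\eta=10\epsilon_n$ and $L(m)=n\|s-\hat s_m\|^2=R_m+np(m)-D_m$. By \eqref{dec}, $\hat m$ minimizes
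\[
\Crit(m)=R_m-D_m-np(m)-2n\nu_n(s_m-s_{m_o})+n\pen(m).
\]

\begin{lemma}\label{event}
Assume {\bf[V]} and $\eta\leq1$. There is an event $\Omega_n$ of probability at least $1-\pi_n$ on which, for all $m\in\M_n$, \eqref{cT} and \eqref{cp} hold and
\begin{equation}\label{good}
|L(m)-R_m|\leq\eta R_m,\qquad
\big|\Crit(m)-\big(R_m+n\pen(m)-2D_m\big)\big|\leq2\eta R_m .
\end{equation}
\end{lemma}

\begin{proof}
Let $x_m=\frac32l_{m,m_o}\geq3\ln2>1$. By {\bf[V]},
\[
64v_{m,m_o}^2x_m\leq96\epsilon_n^2R_m\leq\eta^2R_m,\qquad
256e_{m,m_o}x_m^2\leq576\epsilon_n^4R_m\leq\eta^2R_m .
\]
Let $\Omega_n$ be the event where \eqref{cT}, \eqref{cp} and \eqref{cd} hold for all $m$, with $m'=m_o$. These inequalities imply \eqref{good}. The term of $l_{m,m_o}$ that comes from $m_o$ is at least $\ln2$, so Proposition \ref{conc} gives
\[
\p(\Omega_n^c)\leq6\sum_{m\in\M_n}e^{-x_m}
\leq\frac{\pi_n}{2^{3/2}}\sum_{k\geq0}\frac{N_k}{(1+N_k)^{3/2}(1+k)^{3/2}}\leq\pi_n,
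\]
because $\sum_{k\geq1}k^{-3/2}<2.7<2^{3/2}$.
\end{proof}

The remaining arguments are deterministic, and take place on $\Omega_n$.

\subsection{Proof of Theorem \ref{min}}
Only the case $c_n>0$ needs a proof. Then $28\epsilon_n<\delta_n<1$, so $\eta<1/2$. By \eqref{good} and {\bf[BR]},
\begin{align*}
\Crit(\hat m)&\geq(1-2\eta)R_{\hat m}-2D_{\hat m}\geq-(1+2\eta)D_{\hat m},\\
\Crit(m^*)&\leq(1+2\eta)(1+h_n^*)D_{m^*}-(1+\delta_n)D_{m^*}.
\end{align*}
Since $\Crit(\hat m)\leq\Crit(m^*)$,
\[
\frac{D_{\hat m}}{D_{m^*}}\geq\frac{\delta_n-20\epsilon_n}{1+20\epsilon_n}-h_n^*
\geq\frac{(\delta_n-20\epsilon_n)(1-4\epsilon_n)-2h_n^*}{1+16\epsilon_n}\geq c_n .
\]
It follows that
\[
L(\hat m)\geq(1-\eta)D_{\hat m}\geq(1-\eta)\frac{c_n}{h_n^o}R_{m_o}\geq\frac{1-\eta}{1+\eta}\,\frac{c_n}{h_n^o}L(m_o),
\]
and $(1-\eta)/(1+\eta)\geq1/3$.\qed

\subsection{Proof of Theorem \ref{opt}}\label{Popt}
When \eqref{pen} holds, \eqref{good} gives
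\[
(1+\delta_--2\eta)R_{\hat m}\leq\Crit(\hat m)\leq\Crit(m_o)\leq(1+\delta^++2\eta)R_{m_o}.
\]
Thus $D_{\hat m}\leq R_{\hat m}\leq\kappa_nR_{m_o}$ and, for every $m$,
\[
L(\hat m)\leq(1+\eta)\kappa_nR_m\leq\frac{1+\eta}{1-\eta}\,\kappa_nL(m).
\]
This is \eqref{oi}. For the last assertion, note that, when $1+\delta_-\leq1.3$,
\[
\frac{1-\eta}{1+\eta}(1+\delta_--2\eta)\geq(1-20\epsilon_n)(1+\delta_--20\epsilon_n)\geq1+\delta_--46\epsilon_n .
\]
The numerator of $\kappa_n$ is also smaller than that of $C_n(\delta_-,\delta^+)$.\qed

\subsection{Proof of Theorem \ref{main}}
The variables $V_i=(W_i-\bar W_n)/v_W$ are exchangeable and sum to zero. Hence $\E V_i=0$, $\E V_i^2=1$, and $\E(V_iV_j)=-1/(n-1)$ for $i\neq j$. For $t\in S_m$, we have $\nu_n^Wt=v_Wn^{-1/2}\langle t,\sum_iV_iY_i\rangle$. By \eqref{YZ},
\begin{equation}\label{DW}
D_m^W=\E^W\Big\|\sum_{i=1}^nV_iY_i\Big\|^2
=T_m-\frac1{n-1}\sum_{i\neq j}\langle Y_i,Y_j\rangle=\frac{nT_m-np(m)}{n-1}.
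\end{equation}
Let $n\geq6$ and $\epsilon_n\leq1/200$, so that $\eta\leq1/20$. On $\Omega_n$, \eqref{cT} and \eqref{cp} give
\[
|n\pen(m)-2D_m|=2|D_m^W-D_m|\leq2\,\frac{n/4+1}{n-1}\,\eta R_m\leq\eta R_m .
\]
So \eqref{pen} holds on $\Omega_n$ with $\delta^+=-\delta_-=\eta$. By Section \ref{Popt}, the oracle inequality in \eqref{oi} holds on $\Omega_n$, with the constant
\[
\frac{(1+\eta)(1+3\eta)}{(1-\eta)(1-3\eta)}\leq1+\frac{8\eta}{1-4\eta}\leq1+10\eta=1+100\epsilon_n .
\]
Finally, choose $n_0\geq6$ such that $\epsilon_n\leq1/200$ for $n\geq n_0$, and take $C=6\vee e^{\frac12(\ln n_0)^\gamma}$. Inequality \eqref{or} is then proved for $n\geq n_0$ and trivial for $n<n_0$.\qed

\section{Appendix}
The following lemma is a weak form of Freedman's inequality \cite{Fr75}. Its hypotheses are required only while the martingale lies in $[-a,a]$.

\begin{lemma}\label{stop}
Let $a,x>0$ and let $(M_k,\F_k)_{0\leq k\leq n}$ be a real martingale with $M_0=0$ and increments $\xi_k$. Suppose that, for each $k$, on the event $\{|M_{k-1}|\leq a\}$,
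\[
|\xi_k|\leq\frac a{2x},\qquad
\sigma(\xi_k)=\big(n\E(\xi_k^2\mid\F_{k-1})\big)^{1/2}\leq\frac a{2\sqrt x}.
\]
Then $\p(|M_n|>a)\leq2e^{-x}$.
\end{lemma}

\begin{proof}
Let $\tau$ be the first $k$ such that $|M_k|>a$, with $\tau=n$ if there is none. Then $M_\tau=\sum_{k=1}^n\xi_k'$, where $\xi_k'=\xi_k\mathbf 1_{\tau\geq k}$. The event $\{\tau\geq k\}$ belongs to $\F_{k-1}$ and is contained in $\{|M_{k-1}|\leq a\}$. For $\theta=\pm2x/a$, we therefore have $|\theta\xi_k'|\leq1$. Since $e^u\leq1+u+u^2$ on $[-1,1]$,
\[
\E\big(e^{\theta\xi_k'}\mid\F_{k-1}\big)\leq1+\frac{\theta^2a^2}{4nx}=1+\frac xn .
\]
By successive conditioning, $\E e^{\theta M_\tau}\leq e^x$. If $|M_n|>a$, then $|M_\tau|>a$, so $\theta M_\tau>2x$ for one of the two values of $\theta$. By Markov's inequality, each of these two events has probability at most $e^{x-2x}$.
\end{proof}

\end{document}
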